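# Provably gapped flux-driven chiral spin liquids in the kagome Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flux through the triangles of a kagome Mott insulator is expected to produce a chiral spin liquid (CSL), but the evidence has come from truncated expansions and finite-size numerics. We prove that the half-filled nearest-neighbor kagome Hubbard model has gapped CSL phases in the thermodynamic limit. For any periodic flux pattern that breaks time reversal on every triangle, uniform or staggered, it is enough to modulate the hopping magnitudes periodically. All sixteen topological orders of Kitaev's classification occur, with spin-1/2 anyons, including the non-Abelian $SU(2)_2$ liquid. These phases exist at arbitrarily small $t/U$ and are stable against weak local perturbations. The modulation needs a large unit cell, and the case of equal hoppings remains open.

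## I. Introduction

A quantum spin liquid is a magnetic insulator whose ground state has long-range entanglement in place of magnetic order [1]. Chiral spin liquids, introduced by Kalmeyer and Laughlin [2], break time reversal and support anyons. Numerical work finds one on the kagome lattice when the three-spin chirality $\mathbf S_i\cdot(\mathbf S_j\times\mathbf S_k)$ is added to Heisenberg exchange [3].

Hui, Chen, Tewari, and Scarola proposed to generate this term with synthetic flux in a kagome optical lattice [4]. They expanded the Hubbard model to third order and diagonalized the resulting model for 18 spins. Related work uses circularly polarized light [5], finds CSLs numerically in triangular Hubbard models [6,7], or derives parent Hamiltonians as leading-order approximations to fermion models [8]. These methods do not bound the gap of the Hubbard Hamiltonian uniformly in system size. The neglected terms are weak locally, but their total norm grows with the area.

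Rigorous results address other parts of the problem. The charge gap of the Hubbard model has been bounded at large $U$ [9]. Exactly solvable CSLs exist, but they use specially designed multi-spin or spin-orbital interactions that conserve a gauge flux [10–12]. Recent results on interacting gauged Chern insulators also assume conserved fluxes [13], and the proof of the Laughlin gap concerns the continuum [14]. We know of no proof that an $SU(2)$-symmetric Hubbard model has a CSL phase.

In this paper we give such a proof. We keep the lattice, filling, on-site repulsion, and flux of Ref. [4], and change only the hopping magnitudes. We control all orders in $t/U$ at every large system size, and we obtain non-Abelian as well as Abelian liquids.

Several ideas are borrowed. The solvable models are those of Kitaev, Yao and Lee, and Chulliparambil *et al.* [10–12]. Mediator, subdivision, and crossing gadgets come from Hamiltonian complexity [15–17], and related constructions have been applied to topological models [18]. The stability argument builds on Refs. [19] and on Hastings' doubling trick [20]. We add three ingredients:

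- a stability bound that allows mobile vortices and survives a chain of gadgets;
- a spin-rotation-invariant reduction to planar exchange and chirality;
- an embedding in the kagome lattice that uses every site and a prescribed flux.

Section II defines the model and states the theorem. Section III introduces the solvable liquids and the estimates used in the rest of the paper. Section IV reduces these liquids to planar spin models, and Sec. V obtains the planar models from the Hubbard model. Section VI discusses limitations. The appendices prove the estimates of Sec. III.

## II. Hubbard model and kagome lattices

We consider two-component fermions on the kagome lattice,

$$
H=-\sum_{\langle ij\rangle,\sigma}t_{ij}\left(e^{i\phi_{ij}}a^\dagger_{i\sigma}a_{j\sigma}+\text{h.c.}\right)+U\sum_i\left(n_{i\uparrow}-\tfrac12\right)\left(n_{i\downarrow}-\tfrac12\right),\tag{1}
$$

with $t_{ij}\ge0$. Let $\Phi$ be the sum of the phases around a triangle. With one atom per site, the second- and third-order terms in $t/U$ are, up to constants [21],

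$$
\frac{4t_{ij}^2}{U}\,\mathbf S_i\cdot\mathbf S_j,\qquad
\pm\frac{24\,t_{ij}t_{jk}t_{ki}}{U^2}\,\sin\Phi\;\mathbf S_i\cdot(\mathbf S_j\times\mathbf S_k).\tag{2}
$$

The sign is fixed by the orientation convention. We use Eq. (2) only for the values of these two coefficients. Below, $O(L^{-\infty})$ denotes a quantity that vanishes faster than every power of $L$.

**Theorem.** *Fix $U>0$, $\eta>0$, an integer $\nu$, and periodic phases $\phi_{ij}$ with $\sin\Phi\neq0$ on every triangle. There are periodic magnitudes $0<t_{ij}<\eta U$ for which the following holds on tori of $L\times L$ supercells, for all large even $L$.*

*(i) Let $d=3$ for odd $\nu$ and $d=4$ for even $\nu$. The lowest $d$ levels of Eq. (1) in the full Fock space are half-filled spin singlets. Their splitting is $O(L^{-\infty})$, and the gap above them is bounded below independently of $L$.*

*(ii) Every operator of unit norm supported in a disk, whose radius is a small fixed fraction of $L$, acts on these states as a scalar up to $O(L^{-\infty})$.*

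*(iii) These states are obtained from the ground states of the solvable model of Sec. III with Chern number $\nu$. The map encodes each site in a finite cluster, adds local singlets, and applies a quasi-local unitary that conserves spin and particle number.*

*(iv) The gap, the degeneracy, and property (ii) survive every sufficiently weak finite-range perturbation. In particular, they hold on an open set of hoppings.*

Property (iii) is the usual meaning of belonging to the same symmetric gapped phase. The Hubbard model therefore inherits the known topological data of the solvable model [10–12]. These are Kitaev's anyon theory for $\nu$ mod 16, chiral central charge $\nu/2$, spin-1/2 vortices, and spin Hall conductance $\hbar/2\pi$. The case $\nu=3$ is the non-Abelian $SU(2)_2$ liquid. For $\nu=4$ the spin-1/2 vortices are semions.

The uniform and staggered patterns of Ref. [4], with $|\Phi|=\pi/2$, both satisfy the hypothesis. So does an arbitrarily weak nonzero flux.

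## III. Solvable liquids and their stability

### A. Parent Hamiltonian

Take a honeycomb torus of $L\times L$ cells. Each site $j$ carries Majorana operators $b_j^x,b_j^y,b_j^z$ and an odd number $N\geq3$ of matter flavors $c_j^a$. Physical states satisfy $D_j=1$, where $D_j$ is the on-site fermion parity.

Spin rotations are generated by $\sigma_j^1=-ic_j^2c_j^3$ and its cyclic permutations. A physical site thus consists of $2^{(N-1)/2}$ spin doublets. A bond of type $\alpha$ carries the link variable $u_{jk}=ib_j^\alpha b_k^\alpha$, with $j$ on the even sublattice. A hexagon holds a vortex if the product of its link variables is $-1$.

The parent Hamiltonian is

$$
H_*=\frac i4\sum_{a}\sum_{jk}A^a_{jk}(u)\,c_j^ac_k^a+\Lambda N_v ,\tag{3}
$$

where $N_v$ counts vortices. Each $A^a(u)$ is Kitaev's gauge-covariant hopping matrix [10], with first-neighbor couplings $(J,J,1)$ and second-neighbor coupling $\kappa$. For $u\equiv1$ its bands are $\pm(|F|^2+\Delta^2)^{1/2}$, where

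$$
F=2(Je^{ik_1}+Je^{ik_2}+1),\qquad \Delta=4\kappa[\sin k_1-\sin k_2+\sin(k_2-k_1)].\tag{4}
$$

The choices $(J,\kappa)=(1,\pm1)$ are gapped with Chern number $\pm1$. The choice $(0,0)$ is gapped with Chern number zero.

We give the first three flavors identical couplings, with Chern number $+1$. We add $|\nu-3|$ flavors to bring the total to $\nu$, and one trivial flavor if it is needed to make $N$ odd. Then $H_*$ is a finite-range, $SU(2)$-invariant spin Hamiltonian.

**Lemma 1** (Appendix A). *For large fixed $\Lambda$ and large even $L$, the lowest $d$ states of $H_*$ are singlets with energies $E_0+O(L^{-\infty})$. The gap above them is bounded below uniformly in $L$.*

### B. Locality and stability

All lattices below are organized into the same $L\times L$ cells, and all operators have even fermion parity. Let $B_r(x)$ be the ball of cells around $x$ in the honeycomb graph distance. Let $\mathbb E_{x,r}$ be the normalized partial trace over its exterior, and define

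$$
\|A\|_{x,m}=\|A\|+\sup_{r\ge0}(1+r)^m\|A-\mathbb E_{x,r}A\| .
$$

A sum $\sum_xH_x$ has *strength* at most $M$ if $\|H_x\|\le M$ and $\|H_x-\mathbb E_{x,r}H_x\|\le Me^{-r}$. A unitary is *quasi-local* if it is generated in unit time by some $\sum_xK_x(s)$, with each norm $\|K_x\|_{x,m}$ bounded uniformly in $x$, $s$, and $L$. We call these bounds its locality bounds.

We also allow each cell to carry finitely many finite-dimensional ancillas, each with a reference state $|0\rangle$. Let $N_a$ count the ancillas outside their reference states. Let $P_*$ project onto the $d$ states of Lemma 1, and let $P$ be $P_*$ times the projector onto $N_a=0$. Define

$$
\omega(A)=\frac{\operatorname{tr}PA}{d},\qquad \mathcal N=(1-P_*)(H_*-E_0)(1-P_*)+N_a .
$$

Then $\mathcal NP=0$, and $\mathcal N\ge c_0(1-P)$ for a constant $c_0>0$.

**Lemma 2** (Appendix B).

*(a) If $T$ is supported in $B_{L/20}(x)$, then $\|PTP-\omega(T)P\|=O(L^{-\infty})\|T\|$.*

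*(b) If each $X_x$ is Hermitian, commutes with $P$, and has $\|X_x\|_{x,8}\le1$, then*

$$
\pm\sum_x[X_x-\omega(X_x)]\le C\mathcal N+O(L^{-2}).\tag{5}
$$

We say that a Hamiltonian $H$ of finite strength is *of type $\nu$* if there are a quasi-local unitary $Y$ and a constant $\gamma>0$ such that $\hat H=Y^\dagger HY$ satisfies

$$
[\hat H,P]=0,\qquad \hat H-\omega(\hat H)\ge\gamma\mathcal N-o(1)\quad (L\to\infty).\tag{6}
$$

The parent is of type $\nu$ with $Y=1$. For any Hamiltonian of type $\nu$, Lemma 2(a) and quasi-locality give $P\hat HP=\omega(\hat H)P+O(L^{-\infty})$. Hence $H$ has $d$ nearly degenerate, locally indistinguishable ground states and a gap of at least $c_0\gamma-o(1)$.

**Lemma 3** (Appendix C). *Let $H$ be of type $\nu$ and have strength at most $M\geq1$. If $V$ has strength at most $cM^{-\bar m}$, then $H+V$ is of type $\nu$, with $\gamma$ replaced by $\gamma/2$.*

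*The exponent $\bar m$ is an absolute constant. The constant $c>0$ depends on $\gamma$ and on the locality bounds of $Y$, but not on $M$. At fixed $M$, the locality bounds of the new unitary are uniform in $V$.*

The polynomial dependence on $M$ is essential here. In a Mott insulator the charge dynamics is much faster than the spin dynamics, so $M$ is large in units of the gap.

### C. Eliminating high-energy states

Divide each cell into clusters, and let $H_0$ be a fixed periodic sum of nonnegative cluster Hamiltonians. Suppose each cluster space can be written as $\mathcal L\otimes\mathcal A$, with zero-energy space $\mathcal L\otimes|0\rangle$ and with fermion parity acting only on $\mathcal A$. We regard $\mathcal A$ as a new ancilla.

Let $p$ project onto the kernel of $H_0$, and put $G=(1-p)H_0^{-1}$. Let $V$ have fixed finite range and strength $O(\lambda)$. For $k=1,2,3$, let $H^{(k)}_{\rm eff}$ be the first $k$ terms of

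$$
pVp-pVGVp+pVGVGVp .\tag{7}
$$

For $k=3$ we require $pVp=0$.

**Lemma 4** (Appendix C). *Let $H'$ be a finite-range Hamiltonian of type $\nu$ on the spaces $\mathcal L$. There is an $\epsilon_0>0$, depending only on $H'$, with the following property. If $\lambda^{-k}H^{(k)}_{\rm eff}-H'$ has strength at most $\epsilon_0$, up to a scalar, for all small $\lambda$, then $H_0+V$ is of type $\nu$ for all sufficiently small $\lambda>0$.*

The admissible values of $\lambda$ do not depend on $L$. We may therefore apply the lemma any finite number of times, fixing $\lambda$ after each step.

## IV. Planar spin models from singlet dimers

We now construct a planar spin-1/2 Hamiltonian of type $\nu$ that contains only exchange and chirality terms. Every step is periodic and $SU(2)$ invariant.

First replace each parent site by an odd number of spins 1/2, large enough to contain $2^{(N-1)/2}$ doublets. Let $\mathcal L$ be the span of that many doublets, and let the cluster Hamiltonian be the projector onto its complement. The dimension of $\mathcal L$ is a power of two, so the required factorization exists. Take $V=\lambda H_*$, with each term extended by zero. Lemma 4 with $k=1$ gives a spin-1/2 Hamiltonian of type $\nu$.

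Expand this Hamiltonian in Pauli matrices. By the first fundamental theorem for $SO(3)$ [22], each term is a real linear combination of products of factors $\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j$ and $\boldsymbol\sigma_i\cdot(\boldsymbol\sigma_j\times\boldsymbol\sigma_k)$ on disjoint spins.

### A. The dimer mediator

Add two spins $\mathbf s,\mathbf s'$ with cluster Hamiltonian $\mathbf s\cdot\mathbf s'+3/4$. Couple them to the old spins through $\lambda\,\mathbf s\cdot\mathbf A$, where $\mathbf A$ is a Hermitian vector operator. In the singlet, $\langle s^a\rangle=0$ and $\langle s^as^b\rangle=\delta^{ab}/4$. The second-order term is therefore $-\lambda^2\mathbf A^2/4$.

Take $\mathbf A=\mathbf A_1-2c\mathbf A_2$, where $\mathbf A_1$ and $\mathbf A_2$ act on disjoint spins. Then

$$
-\tfrac14\mathbf A^2=c\,\mathbf A_1\cdot\mathbf A_2-\tfrac14\mathbf A_1^2-c^2\mathbf A_2^2.\tag{8}
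$$

We cancel the last two terms by adding their negatives to $V$. All old terms that we keep are multiplied by $\lambda^2$. Different dimers do not interfere at second order, because each must return to its singlet.

By Lemma 4 with $k=2$, any periodic family of terms $\mathbf A_1\cdot\mathbf A_2$ can thus be traded for terms of the forms

$$
\mathbf s\cdot\mathbf s',\quad \mathbf s\cdot\mathbf A_1,\quad \mathbf s\cdot\mathbf A_2,\quad \mathbf A_1^2,\quad \mathbf A_2^2,\tag{9}
$$

and the Hamiltonian remains of type $\nu$.

### B. Reduction to three spins

A product on $n\ge5$ spins contains either a triple product and another factor, or at least three dot products. In both cases it equals $\mathbf A_1\cdot\mathbf A_2$, with each vector acting on at least two spins. Every term in Eq. (9) then acts on at most $n-1$ spins. After finitely many rounds, no term acts on more than four.

Write $(ij)=\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j$. The four-spin terms are combinations of $(12)(34)$, $(13)(24)$, and $(14)(23)$. To generate them we use two dimers, with active spins $\mathbf s$ and $\mathbf r$. Define

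$$
T_{12}^{ab}=\delta^{ab}(12)-\sigma_2^a\sigma_1^b,\qquad\text{so that}\qquad \sum_{ab}s^ar^bT^{ab}_{12}=(\boldsymbol\sigma_1\times\mathbf s)\cdot(\boldsymbol\sigma_2\times\mathbf r).
$$

The coupling $\lambda\sum_{ab}s^ar^b(T^{ab}_{12}-16c\,T^{ab}_{34})$ excites both dimers, at energy 2. Its second-order term is $\lambda^2$ times

$$
-\tfrac1{32}\sum_{ab}(T^{ab}_{12}-16c\,T^{ab}_{34})^2=c\,[(12)(34)+(13)(24)]+\text{terms on at most two spins}.\tag{10}
$$

The three relabelings of the bracket span all three pairings, and the two-spin terms are canceled as before. The only four-spin terms left are the new couplings. These are dot products of two cross products, so one more use of Eq. (9) leaves only exchange and chirality terms.

### C. Removing crossings

Apply Eq. (9) to each chirality term, with $\mathbf A_1=\boldsymbol\sigma_i$ and $\mathbf A_2=\boldsymbol\sigma_j\times\boldsymbol\sigma_k$. This replaces spin $i$ in that term by a fresh mediator spin, and all other new terms are exchanges. After three rounds, every chirality term acts on three spins that appear in no other chirality term.

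In the last round we may replace $\mathbf A$ by $-\mathbf A$ without changing Eq. (8). *We can therefore choose the sign of each chirality coupling freely.* The interaction graph does not depend on these choices, provided we keep edges whose coupling happens to vanish.

Draw each chirality triple as a small empty triangle, and count its sides as edges. Draw the other exchange edges periodically, outside these triangles, with finitely many simple crossings per cell.

Equation (9) with $\mathbf A_1=\boldsymbol\sigma_i$ and $\mathbf A_2=\boldsymbol\sigma_j$ subdivides an edge, with $\mathbf s'$ hanging from the new vertex. We subdivide until each crossing, say of edges 12 and 34, has its four endpoints in a small disk that contains no other vertex. We then remove the two edges and place a dimer at the crossing, with

$$
\mathbf A=\boldsymbol\sigma_1-2c\,\boldsymbol\sigma_2+\boldsymbol\sigma_3-2c'\boldsymbol\sigma_4 .
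$$

This generates $c(12)+c'(34)$, together with unwanted exchanges on the pairs 13, 14, 23, and 24. We cancel those with four edges that surround the mediator and cross nothing.

The result is a Hamiltonian of type $\nu$,

$$
H_{\rm pl}=\sum_{AB}J_{AB}\,\mathbf S_A\cdot\mathbf S_B+\sum_{ABC}K_{ABC}\,\mathbf S_A\cdot(\mathbf S_B\times\mathbf S_C),\tag{11}
$$

on a periodic planar graph. The triples $ABC$ are vertex-disjoint triangular faces. By adding edges with zero coupling, we may assume that the graph is connected. The number of spins per cell is even, since we began with two odd clusters and added only dimers.

## V. Planar spin models from kagome flux

Equation (2) presents two obstacles to realizing Eq. (11). Exchange is always antiferromagnetic, and it is much larger than the chirality. We overcome both by representing each spin $A$ as a finite island of atoms.

### A. Islands

Take a supercell of $\ell\times\ell$ kagome cells, with $\ell$ a large even multiple of the period of the phases. We claim that the lattice can be partitioned periodically into connected islands $I_A$ with three properties.

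1. Each island is divided into one unpaired site and nearest-neighbor dimers.
2. Each edge $AB$ has a *contact*: a kagome triangle with one site $i\in I_A$, whose other sites $j,j'$ form a dimer of $I_B$.
3. Each triple $ABC$ has a *junction*: a kagome triangle with one site in each of the three islands.

All contacts and junctions are far apart from one another.

To construct the islands, double every edge of the planar drawing. Inside each chirality triangle, add a node joined to the three corners. Cut the doubled edges at their midpoints and the added curves at their nodes. Each vertex is left with a tree, and these trees are disjoint.

For large $\ell$ we can trace the trees by disjoint connected sets of kagome sites, with the following endings.

- At a node, the three sets end on the corners of one kagome triangle.
- On one copy of the edge $AB$, the set of $A$ ends on a site $i$ of a triangle $ijj'$. The set of $B$ ends on a neighbor of $j$ outside that triangle. We reserve $j$ and $j'$.
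- On the other copy, the two sets end on neighbors of a single site, which we also reserve.

The reserved sites are isolated singles and pairs, so deleting them leaves the kagome lattice connected. We can therefore grow the sets periodically, one adjacent site at a time, until they cover all unreserved sites.

Next give each reserved single site to one of its two sets. Per supercell, both the number of sets and the total number of sites in them are even. Hence an even number of sets have even size. Reassigning the single sites along a path between two such sets changes the parity only at its ends. In this way we make every set odd.

In each set, leave unpaired a site whose removal keeps the set connected. The rest is a connected induced subgraph of even order. The kagome lattice is a line graph and hence claw-free, and every connected claw-free graph of even order has a perfect matching [23]. Finally, add each reserved pair $jj'$ to $I_B$ as a dimer. This proves the claim.

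### B. One spin per island

We next choose antiferromagnetic couplings on each island so that its ground space is a single doublet. On that doublet every site spin acts as $\mathbf S_i=g_i\mathbf S_A$. We need all $g_i$ to be nonzero, with opposite signs on the two ends of each dimer.

Start from the unpaired site, where $g=1$, and attach the dimers one at a time. If the dimer $jj'$ has $j$ adjacent to a site $i$ already included, add $\mathbf S_j\cdot\mathbf S_{j'}+\epsilon\,\mathbf S_i\cdot\mathbf S_j$. For small $\epsilon>0$ the ground space remains an isolated doublet, and the earlier weights keep their signs. First-order perturbation theory gives

$$
g_j=-\tfrac12\epsilon g_i+O(\epsilon^2),\qquad g_{j'}=+\tfrac12\epsilon g_i+O(\epsilon^2).\tag{12}
$$

Induction gives the required couplings $J_{ij}>0$ on a spanning tree of the island.

Set $t_{ij}=\xi U\sqrt{J_{ij}}$ on this tree. The phases on a tree can be gauged away. By Eq. (2), for small $\xi$ the finite Hubbard island has an isolated half-filled ground doublet, which converges to the spin doublet as $\xi\to0$. Every other charge sector lies higher by at least $U/2-O(\xi U)$.

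These islands define $H_0$ in Lemma 4. Both parity sectors of an island have even dimension, so the factorization $\mathcal L\otimes\mathcal A$ exists with $\mathcal L=\mathbb C^2$.

### C. Coupling the islands

Put hopping magnitude $\lambda\tau_0$ on the three bonds of each junction. At each contact, put $\lambda\tau_1$ on one of the bonds $ij$ and $ij'$. The values of $\tau_0$ and $\tau_1$ vary within the supercell. All other hoppings are zero for now. These hoppings form $V$, and charge conservation gives $pVp=0$.

At second order, both hops must join the same two islands. By $SU(2)$ symmetry the result is a scalar plus $\lambda^2\sum J^{(2)}_{AB}\mathbf S_A\cdot\mathbf S_B$, where $J^{(2)}_{AB}$ is a quadratic form in $(\tau_0,\tau_1)$. At third order, the hops must run around three mutually linked islands.

Every intermediate state in these processes has two charged islands, and so has energy at least $U-O(\xi U)$. The resolvents therefore converge as $\xi\to0$. The coefficients tend to those of Eq. (2), projected onto the doublets.

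Write $g_A,g_B,g_C$ for the weights of the junction sites. For a contact that uses the bond $ij$,

$$
J^{(2)}_{AB}\to\frac4U\left(\tau_0^2g_Ag_B+\tau_1^2g_ig_j\right).\tag{13}
$$

The first term is absent if $AB$ is not a side of a triple. The only triangles formed by bonds of $V$ are the junctions, so the third-order term divided by $\lambda^3$ tends to

$$
\sum_{ABC}\pm\frac{24\tau_0^3}{U^2}\,g_Ag_Bg_C\,\sin\Phi\;\mathbf S_A\cdot(\mathbf S_B\times\mathbf S_C).\tag{14}
$$

The convergence is uniform for bounded $\tau_0$ and $\tau_1$.

We now fix the parameters in order.

1. The islands and weights depend only on the planar graph. We use the freedom in Sec. IV C to give each $K_{ABC}$ the sign that appears in Eq. (14). This fixes $H_{\rm pl}$ and its threshold $\epsilon_0$.
2. Since $\sin\Phi\ne0$, we can choose each $\tau_0$ so that Eq. (14) equals the chirality term of Eq. (11).
3. For each small $\xi$ and $\lambda$, we choose $\tau_1$ to solve $J^{(2)}_{AB}=\lambda J_{AB}$ exactly. This is a quadratic equation. Because $g_j$ and $g_{j'}$ have opposite signs, one of the two contact bonds makes its leading coefficient opposite in sign to its constant term. There is then a root $\tau_1\geq0$, bounded uniformly in $\xi$ and $\lambda$.
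4. The second-order term is now exactly $\lambda^3$ times the desired exchange, up to a scalar. We fix $\xi$ so small that the third-order coefficients differ from Eq. (14) by strength at most $\epsilon_0$.
5. We take $\lambda$ small enough for Lemma 4 with $k=3$.

The resulting Hubbard Hamiltonian is of type $\nu$. Small $\xi$ and $\lambda$ also ensure $t_{ij}<\eta U$. By Lemma 3, we may give every remaining bond a small positive magnitude.

Equation (6) now gives the spectral statements in (i) and property (ii), and Lemma 3 gives (iv). Every step conserves spin and particle number, so the unitary can be chosen symmetric (Appendix C). This gives (iii), and it shows that the ground states are half-filled singlets. The theorem is proved.

## VI. Conclusion

We have proved that virtual currents around flux-pierced triangles can drive the kagome Hubbard model into a gapped chiral spin liquid. Only spin-independent nearest-neighbor hopping and a uniform on-site repulsion are needed. The flux can be uniform, staggered, or weak, and the accessible phases include non-Abelian ones. The spin gap and the quantized spin Hall response are their most direct signatures.

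The result is an existence theorem rather than a laboratory design. The supercell is large, and the couplings form a hierarchy of scales. We have not estimated the gap, and we expect it to lie far below current optical-lattice temperatures.

The theorem does not determine the ground state for equal hopping magnitudes. It also does not produce the twofold-degenerate Kalmeyer–Laughlin state studied in Ref. [4], which is not among Kitaev's sixteen orders. The reductions in Secs. IV and V, however, apply to any periodic, finite-range, $SU(2)$-invariant spin-1/2 parent. A gapped Kalmeyer–Laughlin parent that obeys Lemma 2 would therefore also be realized by Eq. (1).

## Appendix A: Spectrum of the parent Hamiltonian

Let $h_u=\bigoplus_a iA^a(u)$, and let $e$ label a site and a flavor. Without vortices, the eigenvalues of $h_u$ have modulus at least some $\delta>0$.

We use one locality fact repeatedly. Let $\zeta$ be smooth. The entries of $\zeta(h_u)$ decay faster than any power of the distance. If $u$ and $u'$ agree within distance $\rho$ of $e$, then row $e$ of $\zeta(h_u)-\zeta(h_{u'})$ has norm $O(\rho^{-\infty})$. Both statements follow by approximating $\zeta$ uniformly by a polynomial whose degree is proportional to the distance.

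**Vortex energy.** The matter vacuum energy is $E_u=-\frac14\operatorname{tr}|h_u|$. Let $E_0$ be its value for $u\equiv1$. Choose a smooth $\zeta(\varepsilon)\ge|\varepsilon|$ with equality for $|\varepsilon|\ge\delta$.

The diagonal entries of $\zeta(h_u)$ are gauge invariant. Each differs from its value at $u\equiv1$ by $O(\rho^{-\infty})$, where $\rho$ is the distance to the nearest vortex, capped at $L/4$. Summing over sites gives

$$
E_u\ge-\tfrac14\operatorname{tr}\zeta(h_u)\ge E_0-CN_v-O(L^{-\infty}).\tag{A1}
$$

In the four vortex-free sectors, $E_u=E_0+O(L^{-\infty})$. We take $\Lambda=C+1$.

**Degeneracy.** In each gauge sector the constraints fix the matter parity. First set $(J,\kappa)=(0,0)$ for all flavors. The $z$ bonds decouple, and each has a two-dimensional physical ground space. On these qubits the hexagon fluxes act as the stabilizers of a toric code (Ref. [10], Sec. 5), which has four vortex-free states for even $L$. All four matter vacua are therefore physical.

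Now, for each nontrivial flavor, turn on $\kappa$ and raise $J$ to 1. In Eq. (4), $F=0$ requires $k_2=-k_1$ and $\cos k_1=-1/(2J)$. At such a point $\Delta=8\kappa\sin k_1(1-\cos k_1)$. The gap thus closes only at $J=1/2$ and $\mathbf k=(\pi,\pi)$, where one fermion level changes sign.

For even $L$ this momentum occurs only in the doubly periodic sector. That sector's vacuum parity flips once for each nontrivial flavor, and the number of such flavors has the parity of $\nu$. Hence $d$ vacua are physical, in agreement with Ref. [12].

Each vacuum is unique in its sector and is therefore a singlet. All other states lie at least $\min(1,\delta)-O(L^{-\infty})$ higher. This proves Lemma 1.

**Local excitation numbers.** Choose a smooth $\theta$ with values in $[0,1]$, equal to 0 below $\delta/2$ and to 1 above $\delta$. Define

$$
\alpha_e(u)=\tfrac1{\sqrt2}\,[\theta(h_u)c]_e,\qquad n_y=\sum_{e\in y}\alpha_e^\dagger\alpha_e .
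$$

The operator $n_y$ is gauge invariant. The sum $\sum_yn_y$ counts quasiparticles with weights $\theta(\varepsilon)^2$, so it is at most $2/\delta$ times the matter excitation energy.

Let $q_y$ project onto states in which cell $y$ has a *defect*, meaning a vortex in its hexagon or an excited ancilla. With Eq. (A1) we obtain

$$
\sum_y(q_y+n_y)\le C\mathcal N+O(L^{-\infty}).\tag{A2}
$$

## Appendix B: Local indistinguishability and the relative bound

We prove Lemma 2. Fix a cell $x$, write $B_r=B_r(x)$, and put $R=\lfloor L/20\rfloor$. We take $1\le r\le R$. For bounded $r$, the final estimates hold trivially after enlarging the constants.

**Dressed fermions.** Drop the constraint at one site $j_0$ farther than $L/2$ from $x$. For each site $j$, follow a fixed path from $j_0$ to $x$ and then a shortest path to $j$. Let $\pi_j$ be the product of the link variables on this path, and put

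$$
\tilde c_j=\pi_jc_j,\qquad \tilde u_{jk}=\pi_j\pi_ku_{jk}.
$$

The $\tilde c$ are Majorana operators that commute with all link variables and with the remaining constraints. In these variables the matter Hamiltonian has matrix $h_{\tilde u}$. If $B_\rho$ is vortex-free and $\rho\le L/4$, then $\tilde u=1$ on $B_\rho$, apart from a boundary layer of fixed width.

Let $F_r$ project onto states with no defect in $B_{4r}$. For $T$ supported in $B_r$, we claim that

$$
F_rTF_r=F_r\tilde T,\tag{B1}
$$

where $\tilde T$ is an even polynomial in the $\tilde c$ within a fixed distance of $B_r$.

To see this, take the expectation of $T$ in the ancilla reference states, and expand the result in Majorana monomials that are even on each site. Each monomial flips some links near $B_r$. If it changes a flux, it does not contribute to Eq. (B1).

Otherwise the flipped links bound a set of nearby sites. Multiplying by their constraints $D_j=1$ gives a monomial that flips no link. Such a monomial is a product of link variables and an even number of $c$'s. Gauge invariance lets us replace $u,c$ by $\tilde u,\tilde c$, and $\tilde u=1$ there. This proves Eq. (B1). Since $F_r$ commutes with all the $\tilde c$, we also have $\|\tilde T\|\le\|T\|$.

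**Nested projectors.** Let $\Theta=\theta(h_{u\equiv1})$. This is a projector with $\Theta+\bar\Theta=1$. Following Ref. [20], add a second copy $c'$ of the matter operators and define

$$
f=\tfrac1{\sqrt2}(\Theta\tilde c+\bar\Theta c').
$$

The $f_e$ are canonical fermions, and they generate the same algebra as $\tilde c$ and $c'$. Let $\Pi_r$ be $F_r$ times the projector onto the vacuum of the $f_e$ in $B_{2r}$. These projectors decrease with $r$.

The entries of $\Theta$ decay rapidly. Hence the commutators of $\tilde T$ with all $f_e$ and $f_e^\dagger$ outside $B_{2r}$ have total norm $O(r^{-\infty})\|T\|$. Averaging over conjugation by the Majorana components of those modes changes $\tilde T$ by at most this amount, and it leaves a polynomial in the inner modes. Therefore

$$
\|\Pi_rT\Pi_r-\beta(T)\Pi_r\|=O(r^{-\infty})\|T\|,\tag{B2}
$$

where $\beta(T)$ is the expectation of $\tilde T$ in the full $f$ vacuum.

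For a normalized physical state $\psi$, let $\Psi=\psi\otimes\Omega'$, where $\Omega'$ is annihilated by $\bar\Theta c'$. On $\Psi$, the operator $f_e$ acts as $(\Theta\tilde c)_e/\sqrt2$. We also have

$$
1-\Pi_r\le\sum_{y\in B_{4r}}q_y+F_r\sum_{e\in B_{2r}}f_e^\dagger f_e .
$$

Decompose $F_r\psi$ into orthogonal sectors of fixed $\tilde u$ and $q_y$. In each sector the nearest defect lies at a distance $\rho>4r$, which we cap at $L/4$. By Appendix A, $(\Theta\tilde c)_e/\sqrt2$ differs from $\alpha_e(\tilde u)$ by $O(\rho^{-\infty})$ for $e\in B_{2r}$. We bound this error using the projector $q_y$ of that nearest defect. For every $m$, the result is

$$
\langle1-\Pi_r\rangle_\Psi\le\sum_{y\in B_{4r}}\langle q_y+2n_y\rangle+C_m\sum_y\frac{\langle q_y\rangle}{(1+|y-x|)^m}+C_mL^{-m}.\tag{B3}
$$

**Proof of (a).** For $\psi$ in the range of $P$, all $q_y$ and $n_y$ vanish. By Eq. (B3), $\Psi$ lies within $O(L^{-\infty})$ of the range of $\Pi_R$. Equation (B2) then gives $PTP=\beta(T)P+O(L^{-\infty})\|T\|$. This proves (a), and it allows us to replace $\beta$ by $\omega$ in Eq. (B2).

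**Proof of (b).** Put $W=X_x-\omega(X_x)$ and $W_r=\mathbb E_{x,r}W$, so that $\|W-W_r\|\le r^{-8}$. Since $W$ commutes with $P$, part (a) gives $\|WP\|\le CL^{-8}$. Hence $\omega(W_r^2)\le Cr^{-16}$. Applying Eq. (B2) to $T=W_r^2$ gives $\|W_r\Pi_r\|\le Cr^{-8}$, and so

$$
\|W_R\Pi_r\|\le Cr^{-8}.
$$

Resolve the identity into the orthogonal projectors

$$
\Delta_1=1-\Pi_1,\qquad \Delta_r=\Pi_{r-1}-\Pi_r\quad(2\le r\le R),\qquad \Delta_{R+1}=\Pi_R .
$$

Then $\|\Delta_rW_R\Delta_s\|\le C\max(r,s)^{-8}\le Cr^{-4}s^{-4}$. The Cauchy–Schwarz inequality gives

$$
|\langle W_R\rangle|\le C\Big(\sum_rr^{-4}\|\Delta_r\Psi\|\Big)^2\le C'\sum_{r\le R}r^{-4}\langle1-\Pi_r\rangle_\Psi+C'L^{-4}.
$$

Insert Eq. (B3) with $m=4$ and sum over $x$. Each cell lies in $O(r^2)$ of the balls $B_{4r}(x)$, and $\sum_r r^{-2}$ converges. The total, including the truncation errors $W-W_R$, is at most

$$
C\sum_y\langle q_y+n_y\rangle+O(L^{-2}).
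$$

Equation (A2) now gives Eq. (5).

## Appendix C: Stability and elimination of high-energy states

We use the Lieb–Robinson bound for spins and even fermion operators [24]. For $A$ and $B$ supported on disjoint sets $X$ and $X'$,

$$
\|[A(t),B]\|\le C\|A\|\|B\|\,e^{v|t|}\sum_{y\in X,\,z\in X'}\mathcal F(|y-z|).
$$

Here $v$ is proportional to the interaction norm weighted by the decay function $\mathcal F$. We need two consequences, both obtained by truncating $A$ to half the radius of interest.

1. For evolution under a Hamiltonian of strength $M$, an exponentially decaying $\mathcal F$ gives $\|A(t)\|_{x,m}\le C_m(1+M|t|)^m\|A\|_{x,m}$.
2. For a quasi-local unitary $Y$, a power-law $\mathcal F$ shows that an operator supported in $B_r(x)$ is mapped into $B_{2r}(x)$, up to a relative error $Cr^{-m}$. Hence $\|Y^\dagger AY\|_{x,m}\le C\|A\|_{x,m}$. The constant depends only on the generator's norms up to an order $m'(m)$.

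### 1. Proof of Lemma 3

Let $V=\sum_xV_x$ have strength $\epsilon$. Put $H_s=H+sV$ and $\gamma_0=c_0\gamma$. Let $[0,s_0]$ be the largest interval in $[0,1]$ on which the gap above the lowest $d$ levels is at least $\gamma_0/4$.

Choose a real, even, rapidly decaying function $w(t)$ of unit integral, whose Fourier transform vanishes outside $(-\gamma_0/4,\gamma_0/4)$. The spectral flow (Ref. [25], Proposition 2.4) is defined by

$$
\partial_s\Gamma_s=iK_s\Gamma_s,\qquad \Gamma_0=1,\qquad K_s=\int dt\,w(t)\int_0^tdt'\,e^{iH_st'}Ve^{-iH_st'} .
$$

On $[0,s_0]$ it maps the low-energy space of $H$ onto that of $H_s$.

By consequence 1, the local terms of $K_s$ have $m$th norms at most $C_m\epsilon M^m$. Take $\bar m=\max(8,m'(8))$. Then the constant in consequence 2, for $\Gamma_s$ and $m=8$, is independent of $M$.

Differentiation gives

$$
\partial_s(\Gamma_s^\dagger H_s\Gamma_s)=\Gamma_s^\dagger\big(V+i[H_s,K_s]\big)\Gamma_s=\sum_x\Gamma_s^\dagger\Big[\int dt\,w(t)\,e^{iH_st}V_xe^{-iH_st}\Big]\Gamma_s .
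$$

Each bracket commutes with the low-energy projector of $H_s$, because the filter removes all matrix elements across the gap. Integrating in $s$ and conjugating by $Y$, we find

$$
Y^\dagger\Gamma_s^\dagger H_s\Gamma_sY=\hat H+\sum_xX_x,\qquad [X_x,P]=0,\qquad \|X_x\|_{x,8}\le C\epsilon M^8 .
$$

For small $c$, Lemma 2(b) shows that this operator satisfies Eq. (6) with $\gamma/2$. Its gap is therefore at least $\gamma_0/2-o(1)$. For large $L$, continuity forces $s_0=1$. The new unitary is $\Gamma_1Y$, and it has the stated locality bounds.

### 2. Proof of Lemma 4

**Local block diagonalization.** We use a local Schrieffer–Wolff transformation [26] of finite order $n$. For a set $X$ of clusters, let $p_X$ and $G_X$ be the local versions of $p$ and $G$. We construct $\mathcal S=\mathcal S_1+\dots+\mathcal S_n$ recursively, with $\mathcal S_j$ of degree $j$ in $V$.

Let $A_X$ be a local term of degree $j$ in $e^{\mathcal S}(H_0+V)e^{-\mathcal S}$, produced by $V$ and the lower-order generators. We add $G_XA_Xp_X-\text{h.c.}$ to $\mathcal S_j$. Its commutator with $H_0$ cancels the part of $A_X$ that does not commute with $p_X$. This gives

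$$
e^{\mathcal S}(H_0+V)e^{-\mathcal S}=H_0+D+V',\qquad D=\sum_XD_X,\qquad [D_X,p_X]=0 .
$$

Both $\mathcal S$ and $D$ have finite range and strength $O(\lambda)$. An $l$-fold commutator of $\mathcal S$ with a local term has norm $O(l!(C\lambda)^l)$ and range $O(l)$. The commutator series therefore converges for small $\lambda$, and $V'$ has strength $O(\lambda^{n+1})$.

**The low-energy block.** Let $D^{\rm low}=\sum_X\langle0|D_X|0\rangle$, which acts on the spaces $\mathcal L$. As a formal series through order $n$, it is unitarily equivalent to the standard effective Hamiltonian [26]. The equivalence is $1+O(V^2)$, since $p\mathcal S_1p=0$. The two series therefore agree through second order, and through third order when $pVp=0$.

Thus $D^{\rm low}$ equals $H^{(k)}_{\rm eff}$ plus finite-range terms of strength $O(\lambda^{k+1})$. Choose $\epsilon_0$ to be half the threshold of Lemma 3 for $H'$. Then $\lambda^{-k}D^{\rm low}$ is of type $\nu$. Its constant $\gamma_1$, and the locality bounds of its unitary $Y_1$, are independent of $\lambda$.

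**The excited clusters.** The operator $Z_X=D_X-\langle0|D_X|0\rangle\otimes1$ annihilates $p_X$ on both sides. Hence $\pm Z_X\le2\|D_X\|(1-p_X)$.

Let $Z=\sum_XZ_X$, and let $N_a'$ count the excited clusters. For small $\lambda$,

$$
(H_0+Z)p=0,\qquad H_0+Z\ge c'N_a',
$$

with $c'>0$ independent of $\lambda$. The unitary $Y_1\otimes1$ commutes with $p$ and $N_a'$, so it preserves both relations. The new reference operator is $\mathcal N+N_a'$. Consequently

$$
\lambda^{-k}(H_0+D)=\lambda^{-k}D^{\rm low}\otimes1+\lambda^{-k}(H_0+Z)
$$

is of type $\nu$, with the same $Y_1$ and $\gamma_1$.

**The remainder.** This Hamiltonian has strength $M=O(\lambda^{-k})$, while $\lambda^{-k}V'$ has strength $O(\lambda^{n+1-k})$. Fix $n\ge k(\bar m+1)$. For small $\lambda$, Lemma 3 applies a second time and restores $V'$. Undoing $e^{\mathcal S}$, which is quasi-local, shows that $H_0+V$ is of type $\nu$.

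**Symmetry.** Suppose the local terms conserve spin and particle number. Then so do $\mathcal S$ and the generators of the spectral flows.

The factorization $\mathcal L\otimes\mathcal A$ need not respect these symmetries. However, we may multiply each local generator term of $Y_1\otimes1$ by the projector $p_X$ of its support. The modified generator is symmetric and acts identically on the range of $p$. By induction over the steps, the final ground space is a symmetric quasi-local image of the encoded parent ground space. This is property (iii).
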